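# Graphically divergent series: composition, the sharp range of the transfer, and satisfiable k-CNF formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovgal and Nurligareev proved that graphically divergent series form a ring that is closed under composition with analytic functions. We prove a transfer theorem for the composition of two divergent series and for inversion. It is uniform in the growth rate, covers hypergraphs, and holds in G(n,p) precisely when np − 2 log n → ∞. It yields a closed chain rule for coefficient generating functions. We also extend their expansion for satisfiable 2-CNF formulae to every clause length and every clause probability down to the order of n log n clauses. At all sufficiently large constant clause densities we determine the probability of satisfiability up to a factor 1 + o(1). This proves and sharpens a replica prediction of Altarelli, Monasson and Zamponi.

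## 1. Background and results

### 1.1 The transfer theorem

Fix $\alpha>1$ and an integer $\beta\ge1$. Following [DN], a series $A=\sum a_nz^n/n!$ belongs to $\mathfrak G=\mathfrak G_\alpha^\beta$ if there are $M\in\mathbb Z$ and polynomials $\sum_\ell a^\circ_{m,\ell}n^{\underline\ell}$ such that, for every $r$ and some $c_r$,

$$a_n=\alpha^{\beta\binom n2}\Big(\sum_{M\le m<r}\alpha^{-mn}\sum_\ell a^\circ_{m,\ell}n^{\underline\ell}+O(n^{c_r}\alpha^{-rn})\Big).\tag{1}$$

The polynomials may vanish. Put

$$\mathcal QA=\sum_{m,\ell}a^\circ_{m,\ell}\,\alpha^{-\binom m2/\beta}z^mw^\ell,\qquad X=\alpha^{(\beta+1)/2}z^\beta w .$$

The main theorem of [DN] states that $\mathfrak G$ is a ring and that

$$\mathcal Q(AB)=A(X)\mathcal QB+B(X)\mathcal QA,\qquad \mathcal Q(F\circ A)=F'(A(X))\,\mathcal QA,\tag{2}$$

where in the second rule $F$ is analytic and $A(0)=0$. It rests on Bender's theorem [Be]. Section 6 of [DN] asks for extensions to divergent $F$, to inversion, to $p\to0$ and to hypergraphs.

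Bender and Richmond [BR] treated Lagrange inversion for a fixed, rapidly growing series and obtained the asymptotics of 2-connected graphs. Closure under composition is known for factorial growth (Borinsky [Bo]) and for growth $n!^a$ with $a>1$ (Chen, Möller and Zagier [CMZ, Appendix]). The recent paper [MN] still lists implicitly defined classes, including 2-connected graphs, as beyond its method. In all these results the growth rate is fixed as $n\to\infty$.

Our first theorem removes this restriction. For a fixed series, (4) below is an estimate of the Bender–Richmond type. The uniformity and its sharp range are new.

**Theorem 1 (uniform transfer).** Fix $K,L\ge1$ and $c\ge0$. There is a constant $C$ with the following property. Let $n\ge8$ and $\alpha>1$ satisfy $\tau:=\alpha^{n/2}/n\ge C$, and put $u_j=Lj^cK^j\alpha^{\binom j2}/j!$. Suppose that $F=\sum f_jz^j$ and $G=\sum_{j\ge1}g_jz^j$ satisfy

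$$|g_1|\le1,\qquad |f_j|,|g_j|\le u_j+L^j\quad(1\le j\le n).$$

Then for $1\le R\le n/4$,

$$[z^n]F\circ G=\sum_{j<R}\Big(g_{n-j}[z^j]F'(G)+f_{n-j}[z^j](G/z)^{n-j}\Big)+e_1,\tag{3}$$

and, if $g_1=1$, the compositional inverse satisfies

$$[z^n]G^{\langle-1\rangle}=-\sum_{j<R}g_{n-j}[z^j](G/z)^{-n-1}+e_2,\tag{4}$$

where $|e_1|,|e_2|\le Cu_n(C/\tau)^R$.

Conversely, take $G=\sum_{j\ge1}\alpha^{\binom j2}z^j/j!$, $K=1$ and $c=0$. For every $\tau_0\geq1$ there is a fixed rational $F$ such that, for every fixed $R$ and all $\tau\le\tau_0$, the error $e_1$ exceeds both $u_n$ and the main sum by a factor exponential in $n$.

In $G(n,p)$ one has $\alpha=1/(1-p)$, and $\tau\to\infty$ means $np-2\log n\to\infty$. This is therefore the exact range of the general transfer, even for analytic $F$. The order $\log n/n$ was suggested in [DN].

Theorem 1 also covers $h$-uniform hypergraphs, whose coefficients have size $a^{\binom jh}/j!$. Take $\alpha=a^{\binom nh/\binom n2}$. Since $\binom jh/\binom j2$ is nondecreasing, $a^{\binom jh}\le\alpha^{\binom j2}$ for $j\le n$, with equality at $j=n$. For fixed $a>1$ we have $\tau=\exp\Theta(n^{h-1})$.

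For $G=z+O(z^2)$ and $\Psi\in\mathbb R[w]((z))$, define

$$\Psi\diamond G=e^{W-w}\,\Psi(z,W),\qquad W=w\,G(X)/X .$$

This is well defined because $W-w\in z^\beta\mathbb R[w][[z]]$.

**Theorem 2 (chain rule).** Let $F,G\in\mathfrak G$ with $G(0)=0$, and put $\gamma=G'(0)$.

(a) If $\gamma=1$, then $F\circ G$ and $H=G^{\langle-1\rangle}$ lie in $\mathfrak G$, and

$$\mathcal Q(F\circ G)=F'(G(X))\,\mathcal QG+(\mathcal QF)\diamond G,\qquad \mathcal QH=-H'(X)\,\big((\mathcal QG)\diamond H\big).$$

(b) In general, $F\circ G\in\mathfrak G$ if and only if $\gamma\in\{0\}\cup\alpha^{\mathbb Z}$ or $\mathcal QF=0$. If $\gamma=0$ or $\mathcal QF=0$, then $\mathcal Q(F\circ G)=F'(G(X))\,\mathcal QG$. If $\gamma\in\alpha^{\mathbb Z}$, then (a) applies to $F(\gamma z)$ and $G/\gamma$.

An analytic $F$ has $\mathcal QF=0$, so Theorem 2 contains (2). The product rule follows from $F=z^2$ by polarization.

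Now let $\beta=1$ and $\alpha=1/(1-p)$, and give each edge the weight $\rho=\alpha-1$. Let $B$ be the exponential generating function (EGF) of 2-connected graphs, including $K_2$. Let $E$ be that of 2-edge-connected graphs, including $K_1$. The following closed forms give the complete expansions of the corresponding probabilities in $G(n,p)$.

**Corollary 3.** We have $B,E\in\mathfrak G_\alpha^1$ and, with $X=\alpha zw$,

$$\mathcal QB=\exp\Big(w\big(e^{-B'(X)}-1\big)-X-B(X)+XB'(X)\Big),$$

$$\mathcal QE=\exp\Big(w\big(e^{-\rho XE'(X)}-1\big)-E(X)+\tfrac\rho2\big(XE'(X)\big)^2\Big).$$

For example, $G(n,\frac12)$ is 2-connected with probability

$$1-2n^22^{-n}+4n(n-1)(n^2-3n+4)4^{-n}+O(n^68^{-n}).$$

For 2-edge-connectivity, replace $n^2-3n+4$ by $n^2-2n+2$.

### 1.2 Satisfiable formulae

Fix $k\ge2$. Include each of the $2^k\binom nk$ clauses on $k$ distinct variables independently with probability $p$. Let $P_n$ be the probability that the formula is satisfiable. Write

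$$q=1-p=e^{-t},\qquad \lambda=t\binom{n-1}{k-1},\qquad \mu=2^nq^{\binom nk}.$$

Thus $\mu$ is the expected number of solutions. For $p\to0$, the expected number of clauses is asymptotic to $2^k\lambda n/k$.

For $k=2$ and $p=1/2$, [DN] gives a complete expansion of $P_n$, using the exact enumeration in [DPR]. It notes that its method does not cover general $p$, and it asks what happens for $k>2$. At large constant density, the solutions of a typical satisfiable formula are known to lie close together [CKV, FFV]. Such information determines $P_n$ only up to a factor exponential in $n$. Altarelli, Monasson and Zamponi [AMZ] predicted the exponential rate by the non-rigorous replica method. I know of no earlier proof of that rate.

Consider a random formula on $m$ variables that contains each clause of length $j$, for $1\le j\le k$, independently with probability $1-x_j$. Its probability of being satisfiable is a polynomial $Z_m(x_1,\dots,x_k)$. Put

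$$V_m(x_2,\dots,x_k)=[x_1^{2m}]Z_m .$$

For instance, $V_0=1$, $V_1=-1$ and $V_2=-2x_2^2+4x_2^3-x_2^4$.

**Theorem 4 (complete expansion for k-SAT).** Let

$$T_m=\binom nm2^{n-m}q^{\binom{n-m}k+2m\binom{n-m}{k-1}}\;V_m\Big(q^{\binom{n-m}{k-2}},\dots,q^{\binom{n-m}0}\Big).$$

For fixed $R\ge1$ and $A\in\mathbb R$, uniformly for $\lambda\ge\log n-A$,

$$P_n=\sum_{m<R}T_m+O\Big(\mu\,n^Rq^{R\binom{n-R}{k-1}}\Big).$$

For $k=2$ and $p=1/2$ this gives $P_n/\mu=1-n2^{-n}-\frac14n(n-1)4^{-n}-\cdots$, in agreement with [DN].

Below this range the terms cease to form an asymptotic scale. The next theorem covers all larger densities as well as the range down to a linear number of clauses. For $s=n-m$, put

$$\nu_m=t\binom{s-1}{k-1},\qquad\theta_m=\frac{(k-1)\nu_m}{e^{\nu_m}-1},\qquad a_m=\binom nm2^sq^{\binom sk+2m\binom s{k-1}}(1-e^{-\nu_m})^s .$$

**Theorem 5.** For every $k\ge2$ there is $\lambda_0$ such that the following hold as $n\to\infty$.

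(a) Uniformly for all $\lambda\ge\lambda_0$,
$$P_n\sim\sum_{0\le m\le n/\lambda^2}a_m(1-\theta_m)e^{\theta_m}.$$

(b) For $\lambda\ge\lambda_0$, the system $x=1/(2e^\nu-1)$, $\nu=\lambda(1-x)^{k-1}$ has a unique solution with $0<x<\lambda^{-2}$. Put $\theta=(k-1)\nu/(e^\nu-1)$. Uniformly for $\lambda$ in compact subsets of $[\lambda_0,\infty)$,

$$P_n\sim\sqrt{\frac{1-\theta}{1-\theta xe^\nu}}\;e^{(k-1)\nu x/2}\;e^{n\Phi(\lambda)},\qquad \Phi(\lambda)=\log(2-e^{-\nu})-\nu\Big(x+\frac{1-x}k\Big).$$

(c) For a sufficiently large constant $r$, define $\lambda,x,\nu$ by (b) and $r=\lambda\big(2^k-(1-x)^k\big)/k$. A uniformly random formula with $\lfloor rn\rfloor$ distinct clauses is satisfiable with probability $e^{n\omega+o(n)}$, where

$$\omega=\log(2e^\nu-1)-\frac{2\nu e^\nu}{2e^\nu-1}+r\log\Big(1-\Big(\frac{1-x}2\Big)^k\Big).$$

Part (c) is the formula predicted in [AMZ]. We do not optimize $\lambda_0$, and we claim nothing near the satisfiability threshold.

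## 2. Proof of Theorem 1

We may assume $f_0=0$. The constants $C_1,C_2$ below depend only on $K,L,c$.

**Exact identities.** Let $J=\lfloor n/2\rfloor$ and $N=n-J$. Write $F=F_-+F_+$ and $G=G_-+G_+$, where $F_-,G_-$ consist of the terms of degree at most $N$. Since $G_+^2=O(z^{n+2})$,

$$F(G)=F_+(G)+F_-(G_-)+F_-'(G_-)G_++O(z^{n+1}).$$

For $j<J$ we have $[z^j]F_-'(G_-)=[z^j]F'(G)$. Hence (3) holds with $R=J$ and $e_1=[z^n]F_-(G_-)$.

By Lagrange inversion, $[z^n]G^{\langle-1\rangle}=\frac1n[z^{n-1}](G/z)^{-n}$. Moreover,

$$(G/z)^{-n}=(G_-/z)^{-n}-n(G_-/z)^{-n-1}G_+/z+O(z^n).$$

Hence (4) holds with $R=J$ and $e_2=\frac1n[z^{n-1}](G_-/z)^{-n}$. It remains to bound these two remainders and the summands with $R\le j<J$.

**Majorants.** The function $j\mapsto n^{j/n}/j$ is log-convex, so $n^{j/n}\le2j$ for $1\le j\le n$. Therefore $\alpha^{j/2}/j\le2\tau^{j/n}$. Using $j!^{1/(j-1)}\ge j/e$, we obtain

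$$|f_1|\le C_1,\qquad |f_j|,|g_j|\le r_j^{\,j-1}\quad(2\le j\le n),\qquad\text{where } r_j=C_1\tau^{j/n}.$$

Up to degree $i$, the series $G$ is thus majorized coefficientwise by $z/(1-r_iz)$, and $F$ by $C_1z/(1-r_iz)$. The composition of $z/(1-rz)$ with itself is $z/(1-2rz)$. When $g_1=1$, the majorant $z/(1-rz)$ for $G_-$ gives the majorant $1/(1-2rz)$ for $z/G_-$. Consequently both remainders are at most

$$C_1(8r_N)^{n-1}\le C_2^n\tau^{n/2}.$$

The $j$th coefficients of $F'(G)$, $(G/z)^{n-j}$ and, when $g_1=1$, $(G/z)^{-n-1}$ involve only coefficients of $F$ and $G$ of degree at most $j+1$. By the same majorants, each is bounded in absolute value by

$$b_j=C_1[z^j](1-2r_{j+1}z)^{-n-1}=C_1\binom{n+j}j(2r_{j+1})^j .$$

**Summation.** Let $1\le j<J$. Since $\alpha=(n\tau)^{2/n}$,

$$\frac{u_{n-j}}{u_n}\le n^j\alpha^{-j(2n-j-1)/2}=\Big(n\,(n\tau)^{-2+(j+1)/n}\Big)^j .$$

Use $\binom{n+j}j\le(2en/j)^j$, $n^{(j+1)/n}\le4j$ and $j+1\le n/2$. This gives

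$$\frac{u_{n-j}b_j}{u_n}\le C_1\Big(4eC_1\frac{n^{(j+1)/n}}{j}\,\tau^{-2+2(j+1)/n}\Big)^j\le C_1\Big(\frac{16eC_1}\tau\Big)^j .$$

For large $\tau$, the sum of these terms over $j\ge R$ has the required size.

After enlarging $C_2$, we also have $\sum_{j<J}L^{n-j}b_j\le C_2^n\tau^{n/2}$. Finally, $n!\le n^{n-1}$ gives $u_n\ge\tau^{n-1}$. For $n\ge8$ and $\tau\ge C_2^8$ it follows that

$$C_2^n\tau^{n/2}\le u_n\tau^{-n/4}\le u_n\tau^{-R}.$$

This proves (3) and (4).

**Sharpness.** Take $L=3\tau_0$ and $F=z/(1-Lz)$. If $\tau\le\tau_0$, then $\alpha$ is bounded and $g_{n-j}\le n^j(e\tau_0)^n$. For fixed $R$, both $u_n$ and the main sum in (3) are therefore $O(n^RL^n)$. On the other hand,

$$[z^n]F\circ G\ge[z^n]F(z+z^2/2)=\Theta(z_0^{-n}),$$

where $z_0>0$ solves $z_0+z_0^2/2=1/L$. Since $1/z_0>L$, the claim follows. ∎

## 3. Proofs of Theorem 2 and Corollary 3

The series $A'$, $zA$ and $zA'$ have counting sequences $a_{n+1}$, $na_{n-1}$ and $na_n$. So they lie in $\mathfrak G$ whenever $A$ does. We use the identities

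$$\binom{m+\beta}2=\binom m2+m\beta+\binom\beta2,\qquad n\cdot n^{\underline\ell}=n^{\underline{\ell+1}}+\ell n^{\underline\ell}.$$

Substitution in (1) then gives

$$\mathcal Q(zA)=X\,\mathcal QA,\qquad \mathcal Q(zA')=e^{-w}\,w\partial_w\,(e^w\mathcal QA).\tag{5}$$

**Proof of Theorem 2(a).** Apply Theorem 1 with $\alpha^\beta$ in place of $\alpha$ and with suitable $K,L$. For fixed $R$ the error is

$$O\Big(K^nn^R\alpha^{-\beta Rn/2}\cdot\alpha^{\beta\binom n2}/n!\Big),$$

and $K$ does not depend on $R$.

Put $\eta_j=[z^j]F'(G)$ and $\pi_j(s)=[z^j](G/z)^s$. Since $\gamma=1$, each $\pi_j$ is a polynomial. By (3), to any prescribed order in (1), the coefficients of $F\circ G$ agree for large $R$ with those of

$$\sum_{j<R}\big(\eta_jz^jG+z^j\pi_j(z\partial_z)F\big)\in\mathfrak G .$$

Hence $F\circ G\in\mathfrak G$, and (5) gives

$$\mathcal Q(F\circ G)=F'(G(X))\,\mathcal QG+e^{-w}\sum_{j\ge0}X^j\pi_j(w\partial_w)\big(e^w\mathcal QF\big).$$

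The sum converges formally because $z^\beta$ divides $X$. The operator $\sum_jX^j\pi_j(w\partial_w)$ sends $w^s$ to $w^s(G(X)/X)^s=W^s$. The second term is therefore $(\mathcal QF)\diamond G$.

Each summand of (4) is $g_{n-j}$ times a polynomial in $n$, so the same argument shows that $H\in\mathfrak G$. Applying the chain rule to $G\circ H=z$, and using $G'(H)H'=1$, gives the formula for $\mathcal QH$.

**Proof of Theorem 2(b).** If $\gamma=0$, then $[z^j](G/z)^{n-j}=0$ for $j<n/2$. The argument above applies, with only the first term present.

Let $\gamma\ne0$, and put $F_\gamma(z)=F(\gamma z)$, so that $F\circ G=F_\gamma\circ(G/\gamma)$. By (a), applied to $G/\gamma$ and to its inverse, $F\circ G\in\mathfrak G$ if and only if $F_\gamma\in\mathfrak G$.

If $\gamma\in\alpha^{\mathbb Z}$, passing from $F$ to $F_\gamma$ only shifts the index $m$ in (1). If $\mathcal QF=0$, then $F_\gamma\in\mathfrak G$ and $\mathcal QF_\gamma=0$, and (a) gives the stated formula.

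Finally, suppose that $\mathcal QF\ne0$ and $F_\gamma\in\mathfrak G$. Then $\mathcal QF_\gamma\ne0$. Dividing the two leading terms gives $\gamma^n\sim c\,n^d\alpha^{jn}$ with $c\ne0$ and $d,j\in\mathbb Z$. Thus $\gamma=\alpha^j$. ∎

**Proof of Corollary 3.** Let $C=\log\sum_n\alpha^{\binom n2}z^n/n!$ be the EGF of connected graphs, and put $T=zC'$. By (2), $\mathcal QC=e^{-C(X)}$. For any $S=z+O(z^2)$, the substitution $w\mapsto wS(X)/X$ turns $X$ into $S(X)$. Hence

$$(\mathcal QC)\diamond S=\exp\big(w(S(X)/X-1)-C(S(X))\big).\tag{6}$$

*Blocks.* The block decomposition and the dissymmetry theorem [BLL, §4.2] give

$$T=ze^{B'(T)},\qquad C=T+B(T)-TB'(T).$$

Let $S=T^{\langle-1\rangle}=ze^{-B'}$, which lies in $\mathfrak G$ by Theorem 2. Since $S\,C'(S)=z$, we have $B'=\log C'(S)\in\mathfrak G$. Hence $B=C(S)-z+zB'\in\mathfrak G$. As $\mathcal QS=-S(X)\mathcal Q(B')$,

$$\mathcal QB=C'(S(X))\,\mathcal QS+(\mathcal QC)\diamond S+X\mathcal Q(B')=(\mathcal QC)\diamond S.$$

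Now apply (6).

*Bridges.* The 2-edge-connected components of a connected graph form a tree whose edges are the bridges. Put $U=ze^{\rho T}$ and $Y=zE'$. Rooting at a vertex gives $T=Y(U)$. Rooting at a component gives $E(U)$, and rooting at a bridge gives $\rho T^2/2$. A tree has one more node than it has edges, so $C=E(U)-\rho T^2/2$.

Let $S=U^{\langle-1\rangle}\in\mathfrak G$. Then

$$Y=T(S)=S\,C'(S)\in\mathfrak G,\qquad S=ze^{-\rho Y},\qquad E=C(S)+\rho Y^2/2\in\mathfrak G .$$

Since $\mathcal QS=-\rho S(X)\mathcal QY$, the terms containing $\mathcal QY$ cancel, and $\mathcal QE=(\mathcal QC)\diamond S$. Apply (6) again. ∎

## 4. Partial assignments and the proof of Theorem 4

Fix a formula and a partial assignment $\xi\in\{0,1,*\}^n$.

- $\xi$ is *valid* if every clause has a true literal or at least two starred variables. Solutions are the valid assignments without stars.
- A clause *supports* a variable $v$ if it has no starred variable and its only true literal is that of $v$.
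- A set $U$ of unstarred variables is *loose* if every clause of the formula that supports a variable of $U$ contains a second variable of $U$.

Valid assignments in which every unstarred variable is supported are the *covers* of survey propagation [MMW]. Their first moment is used, for instance, in [CP]. Starring unsupported variables one at a time is known as whitening. In Section 5 we star whole loose sets, which selects an essentially unique cover.

**Lemma 6.**

1. A union of loose sets is loose.
2. If $\xi'$ is valid, then $U=\{v:\xi(v)\ne*,\ \xi'(v)\ne\xi(v)\}$ is loose for $\xi$.
3. Starring a loose set of a valid assignment gives a valid assignment.

*Proof.* Part 1 is immediate. For part 2, suppose a clause supports $v\in U$ under $\xi$ and has no other variable in $U$. Under $\xi'$ it has no true literal and at most one star, a contradiction.

For part 3, consider a clause that loses all its true literals. If it had two true literals, or one true literal and a star, it now has two stars. Otherwise it supported a variable of the loose set, and again it now has two stars. ∎

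We will use the following consequence of the union bound:

$$\binom{n-j}{k-1}\ge\Big(1-\frac{kj}n\Big)\binom{n-1}{k-1}\qquad(0\le j\le n).\tag{7}$$

Below, $\delta$ denotes a small positive constant depending only on $k$.

**An exact formula.** For $\emptyset\ne S\subseteq\{0,1\}^m$, let $N_j(S)$ be the number of clauses of length $j$ violated by some member of $S$. Inclusion–exclusion gives

$$Z_m=\sum_S(-1)^{|S|-1}\prod_jx_j^{N_j(S)}.$$

We have $N_1(S)=2m$ exactly when no coordinate is constant on $S$. So $V_m$ collects the contributions of those sets.

For a subcube $D\subseteq\{0,1\}^n$, let $\chi(D)=\sum(-1)^{|S|-1}$, summed over the nonempty sets $S$ of solutions whose smallest enclosing subcube is $D$. Then

$$\sum_{D'\subseteq D}\chi(D')=\mathbf 1[D\text{ contains a solution}].\tag{8}$$

Let $S$ be any set spanning a subcube of dimension $m$, and let $S'$ be its projection to the $m$ free coordinates. The number of $k$-clauses violated by some member of $S$ is

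$$\binom{n-m}k+2m\binom{n-m}{k-1}+\sum_{j\ge2}\binom{n-m}{k-j}N_j(S').$$

Therefore $\sum_{\dim D=m}\mathbb E\chi(D)=T_m$, and (8) gives $P_n=\sum_{m=0}^nT_m$.

**Bounding the terms.** The Möbius function of the poset of subcubes is $(-1)^{\dim D-\dim D'}$. Inverting (8) gives $|\chi(D)|\le3^{\dim D}$.

Suppose $\chi(D)\ne0$, and take a solution $\sigma\in D$. The set of free coordinates of $D$ is the union of the sets on which $\sigma$ differs from the other solutions in $D$. By Lemma 6 it is loose for $\sigma$. For a given $\sigma$ and a given $m$-set $U$, the probability that $\sigma$ is a solution and $U$ is loose equals $q^{\binom nk+m\binom{n-m}{k-1}}$. The pair $(\sigma,U)$ determines $D$, so

$$|T_m|\le\mu y_m,\qquad y_m=\frac{(3n)^m}{m!}q^{m\binom{n-m}{k-1}}.$$

*The range $R\le m\le n/\log n$.* In passing from $y_m$ to $y_{m+1}$, the exponent of $q$ increases by

$$\binom{n-m-1}{k-1}-m\binom{n-m-1}{k-2}\ge\Big(1-\frac{3k}{\log n}\Big)\binom{n-1}{k-1}.$$

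Since $\lambda\ge\log n-A$, it follows that $y_{m+1}/y_m=O(1/(m+1))$. This range contributes $O(\mu y_R)$.

*The range $n/\log n<m\le2n/3$.* Here $y_m\le(3e^{1-\delta\lambda}\log n)^m\le e^{-\delta\lambda m/2}$ for large $n$.

*The range $m>2n/3$.* Suppose $\chi(D)\ne0$ for some $D$ of such a dimension, and take a solution $\sigma\in D$. Either another solution differs from $\sigma$ in more than $n/3$ places, or some union of difference sets is a loose set with size in $(n/3,2n/3]$.

In each case, specifying $\sigma$ and the relevant set forces the absence of at least $\delta n\binom{n-1}{k-1}$ clauses beyond those violated by $\sigma$. So this event has probability at most $2^{n+1}\mu e^{-\delta\lambda n}$. Since $\sum_D|\chi(D)|\le9^n$, this range contributes at most $2\mu\,18^ne^{-\delta\lambda n}$.

The last two ranges contribute $O(\mu e^{-R\lambda})$, and $e^{-R\lambda}\le q^{R\binom{n-R}{k-1}}$. This proves Theorem 4. ∎

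## 5. Proof of Theorem 5

Let $\varepsilon=1/(8k)$, and take $\lambda_0$ large in terms of $k$. In particular, $\lambda_0^{-2}\le\varepsilon/2$. Call $\xi$ *rigid* if it has no nonempty loose set of size at most $\varepsilon n$. Let $\mathcal N$ be the number of valid rigid assignments with at most $n/\lambda^2$ stars. We compute $\mathbb E\mathcal N$ and show that $P_n\sim\mathbb E\mathcal N$.

### Step 1. The first moment

Fix $\xi$ with $m\le n/\lambda^2$ stars, and put $s=n-m$. Validity forbids $\binom sk+2m\binom s{k-1}$ clauses. Each unstarred variable has $\binom{s-1}{k-1}$ possible supporting clauses. All these families are disjoint, and $\{v\}$ is loose exactly when $v$ is unsupported. Hence

$$\mathbb E\mathcal N=\sum_{m\le n/\lambda^2}a_m\varrho_m,$$

where $\varrho_m$ is the probability of rigidity given that every unstarred variable is supported. Under this conditioning, the supporting clauses of different variables remain independent. We claim that, uniformly in $m$ and $\lambda$,

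$$\varrho_m=(1-\theta_m)e^{\theta_m}+o(1).\tag{9}$$

Let $U$ be a set of $d\le\varepsilon n$ unstarred variables, and let $v\in U$. Let $I_v$ count the pairs consisting of a clause that supports $v$ and a variable of $U\setminus\{v\}$ in that clause. Before conditioning, the union bound gives

$$\Pr(I_v\ge1)\le k\lambda d/n,\qquad \Pr(I_v\ge2)\le2(k\lambda d/n)^2 .$$

Let $\mathcal B_v$ be the event that every clause supporting $v$ meets $U\setminus\{v\}$. Before conditioning, it is independent of $I_v$. By (7), its probability is $q^{\binom{s-d}{k-1}}\le e^{-3\lambda/4}$.

If $v$ is supported, then $\mathcal B_v$ implies $I_v\ge1$. Also, $v$ is supported with probability at least $1/2$. Put $\eta=e^{-\lambda/2}$. After conditioning we therefore have

$$\Pr(\mathcal B_v)\le\eta\,d/n,\qquad \Pr(\mathcal B_v,\ I_v\ge2)\le\eta\,(d/n)^2 .$$

There are at most $(en/d)^d$ choices for $U$. So the expected number of loose $d$-sets is at most $(e\eta)^d$. The expected number of those with some $I_v\ge2$ is at most $(d^2/n)(e\eta)^d$.

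To prove (9) we may pass to subsequences. If $\lambda\to\infty$, then $\varrho_m\to1$ and $\theta_m\to0$, as required. Suppose instead that $\lambda$ is bounded and that $\theta_m\to\theta$. Since $\nu_m\ge3\lambda/4$, we have $\theta<1/2$.

Define a digraph $\Gamma$ with an arc $v\to u$ whenever $v$ has exactly one supporting clause and $u\ne v$ occurs in it. The vertex set of a directed cycle of $\Gamma$ is loose. Conversely, with probability $1-O(1/n)$, every loose set of size at most $\varepsilon n$ has all $I_v=1$. Each vertex of such a set has an outgoing arc within the set, so a nonempty such set contains a directed cycle. Hence

$$\varrho_m=\Pr(\Gamma\text{ has no directed cycle of length}\le\varepsilon n)+O(1/n).$$

A given arc is present with probability

$$\binom{s-2}{k-2}\frac{p\,q^{\binom{s-1}{k-1}-1}}{1-e^{-\nu_m}}\sim\frac\theta s .$$

Arcs with distinct tails are independent, and any fixed set of $j$ arcs is present with probability $O(n^{-j})$. A union of distinct directed cycles that are not pairwise vertex-disjoint has more arcs than vertices. Such unions contribute $o(1)$ to each joint factorial moment of the cycle counts.

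By the method of moments, the numbers of cycles of lengths $d=2,3,\dots$ converge jointly to independent Poisson variables with means $\theta^d/d$. For large $n$ and all $d$, the expected number of $d$-cycles is at most $(2/3)^d$, so long cycles are negligible. Thus

$$\varrho_m\to\exp\Big(-\sum_{d\ge2}\theta^d/d\Big)=(1-\theta)e^\theta .$$

This proves (9).

### Step 2. The upper bound

Start from a solution and repeatedly star a nonempty loose set of size at most $\varepsilon n$. By Lemma 6, validity is preserved. Either we reach an assignment counted by $\mathcal N$, or we pass through a valid assignment with $m$ stars, where $n/\lambda^2<m\le2\varepsilon n$.

For such $m$, use (7) and $\binom sk\ge\binom nk-m\binom{n-1}{k-1}$. The expected number of valid assignments with $m$ stars is at most

$$\mu\binom nme^{-\lambda m/2}\le\mu\big(e\lambda^2e^{-\lambda/2}\big)^m\le\mu e^{-\lambda m/4}.$$

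The sum over these $m$ is at most $2\mu e^{-h/4}$, where $h=\max(\lambda,n/\lambda)\ge\sqrt n$. On the other hand,

$$\mathbb E\mathcal N\ge\tfrac12a_0=\tfrac12\mu(1-e^{-\lambda})^n\ge\tfrac12\mu e^{-h/8}.$$

Therefore $P_n\le(1+o(1))\,\mathbb E\mathcal N$.

### Step 3. The lower bound

Condition on a given $\xi$ with $m\le n/\lambda^2$ stars being valid and rigid. Clauses with at least two true literals or at least two stars are unaffected by this conditioning.

*Uniqueness.* Suppose that $\xi'\ne\xi$ is also counted by $\mathcal N$. Apply Lemma 6(2) to $(\xi,\xi')$ and to $(\xi',\xi)$. One of the two loose sets is nonempty, so by rigidity it has more than $\varepsilon n$ elements. Hence $\xi$ and $\xi'$ take opposite Boolean values on at least $\varepsilon n/2$ variables.

On each $k$-set of these variables, the clause falsified by $\xi'$ must be absent. That clause has $k\ge2$ true literals under $\xi$, so it is unaffected by the conditioning. A union bound over $\xi'$ shows that $\mathcal N>1$ has conditional probability at most $3^ne^{-\delta\lambda n}=o(1)$.

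*Satisfiability.* We use the standard matching argument. If the clauses with no true literal can be matched to distinct starred variables occurring in them, then $\xi$ extends to a solution. Otherwise, by Hall's theorem, some $d+1$ of these clauses have all their starred variables in one $d$-set, where $d\ge2$.

Each such clause has at least two stars. For a given $d$-set, the expected number of such clauses is thus at most $b\lambda d^2/n$, where $b=k2^k$. The probability of failure is at most

$$\sum_{d\ge2}\binom md\frac{(b\lambda d^2/n)^{d+1}}{(d+1)!}\le\frac{b\lambda}n\sum_{d\ge2}d\Big(\frac{e^2b}\lambda\Big)^d=O(1/n).$$

Summing over $\xi$, we obtain

$$P_n\ge\Pr(\mathcal N=1\text{ and the formula is satisfiable})=(1-o(1))\,\mathbb E\mathcal N .$$

Together with Steps 1 and 2, this proves (a).

### Step 4. Evaluating the sum

Let $\lambda$ range over a compact set. Write $x=m/n$, $y=1-x$ and $\nu=\lambda y^{k-1}$. Then

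$$\nu_m=\nu-\binom k2\frac{\nu x}{yn}+O(n^{-2}),\qquad t\binom sk=\frac{s\nu_m}k,\qquad t\binom s{k-1}=\frac{s\nu_m}{s-k+1}.$$

For $x$ bounded away from $0$, Stirling's formula gives $a_m\sim(2\pi nxy)^{-1/2}e^{n\varphi(x)+\psi(x)}$, where

$$\varphi=-x\log x-y\log y+y\log(2-2e^{-\nu})-\nu\Big(\frac yk+2x\Big),$$

$$\psi=\frac{(k-1)\nu x}2-\frac{2(k-1)\nu x}y+\binom k2\nu x\Big(\frac{2x}y-\frac1{e^\nu-1}\Big).$$

Throughout the range of summation we also have $a_m=O(e^{n\varphi(x)})$.

Put $\theta=(k-1)\nu/(e^\nu-1)$ and $\zeta=2x(e^\nu-1)/y$. Differentiating in $x$, with $\nu'=-(k-1)\nu/y$, gives

$$\varphi'=\theta(\zeta-1)-\log\zeta,\qquad\frac{\zeta'}\zeta=\frac{1-\theta xe^\nu}{xy}.$$

On $(0,\lambda^{-2}]$, the quantities $\theta$, $\theta xe^\nu$ and $\theta\zeta=2(k-1)\nu x/y$ are all less than $1/2$. Thus $\zeta$ increases strictly from $0$. Since $\zeta(\lambda^{-2})>1$, it equals $1$ exactly once. The equation $\zeta=1$ is the same as $x=1/(2e^\nu-1)$.

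For $\zeta<1$, the inequality $-\log\zeta\ge1-\zeta$ gives $\varphi'>0$. For $\zeta>1$, the inequality $\log\zeta\ge(\zeta-1)/\zeta$ gives $\varphi'<0$. So $\varphi$ has a unique maximum, at $\zeta=1$. There

$$\varphi=\Phi(\lambda),\qquad\psi=\frac{(k-1)\nu x}2-\theta,\qquad\varphi''=-\frac{(1-\theta)(1-\theta xe^\nu)}{xy}.$$

Laplace's method applied to (a) now gives

$$P_n\sim\frac{(1-\theta)e^{\theta+\psi}}{\sqrt{xy\,|\varphi''|}}\,e^{n\Phi(\lambda)},$$

which is (b).

### Step 5. A fixed number of clauses

Let $\lambda>\lambda_0$, and let $x,y,\nu$ now denote the values at the maximum. There $\varphi'=0$ and $y/(e^\nu-1)=2x$, so

$$\lambda\Phi'(\lambda)=\lambda\,\partial_\lambda\varphi=-\nu y/k.$$

Put $r_0=2^k\lambda/k$ and $r(\lambda)=r_0-\nu y/k=\lambda(2^k-y^k)/k$. Implicit differentiation of $\zeta=1$ gives $dx/d\lambda=O(x)=O(\lambda^{-2})$. Hence $r(\lambda)$ is continuous, strictly increasing and unbounded.

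Let $\mathcal M$ be the number of clauses. Tilting by $e^{u\mathcal M}$ replaces $p$ by $pe^u/(q+pe^u)$, and hence $\lambda$ by $\lambda e^u+o(1)$. For small $|u|$, part (b) therefore gives

$$\frac1n\log\mathbb E\big[e^{u\mathcal M}\mid\text{satisfiable}\big]\to r_0(e^u-1)+\Phi(\lambda e^u)-\Phi(\lambda).$$

The limit has derivative $r=r(\lambda)$ at $u=0$. By Chernoff's bound, $\mathcal M/n\to r$ in conditional probability.

Let $P_n^*(M)$ be the probability of satisfiability with exactly $M$ clauses. By the pigeonhole principle, there are integers $M_n\sim rn$ with

$$\Pr(\mathcal M=M_n)\,P_n^*(M_n)=P_n\,e^{o(n)}.$$

The binomial probability on the left is $\exp\big(-n(r\log(r/r_0)-r+r_0)+o(n)\big)$. Since $r/r_0=1-(y/2)^k$, we get

$$\frac1n\log P_n^*(M_n)\to\log(2-e^{-\nu})-\nu x+r\log\big(1-(y/2)^k\big)=\omega .$$

Finally, $P_n^*(M)$ is nonincreasing in $M$, and $\omega$ is continuous in $r$. Applying the last limit at densities slightly above and slightly below $r$ gives the same limit for $M=\lfloor rn\rfloor$. This proves (c). ∎
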